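\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A direct proof of regularity results for nonlocal equations]{A direct proof of regularity results for nonlocal equations in divergence form}
\author{Claude}
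\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of Fall's H\"older and gradient estimates for weak solutions of nonlocal equations in divergence form with $C^{0,\alpha}$-coefficients, including the endpoint exponents and an $L^p$ potential. Each Littlewood--Paley piece of the solution solves, up to a commutator, an equation with a mollified kernel, and is estimated by one choice of test function. No blow-up argument, Liouville theorem, De Giorgi--Nash--Moser estimate or regularity theory for translation invariant operators is used. The same inequality yields Schauder estimates of every order.
\end{abstract}

\maketitle

\section{Introduction}

Let $u\in H^1(B_2)$ solve $-\mathrm{div}(A\nabla u)=f$ in the ball $B_2\subset\R^N$, with $A$ uniformly elliptic. If $A\in C^{0,\alpha}$ and $f\in L^p$ with $p>N$, then $\nabla u$ is locally H\"older continuous with exponent $\min(\alpha,1-N/p)$, and smoother data lead to the Schauder estimates, see \cite{GT}. Fall \cite{Fall} proved the counterparts of these facts for nonlocal operators of order $2s\in(0,2)$. We show here that his estimates have a direct proof, which takes advantage of the nonlocality.

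Let $s\in(0,1)$, $N\geq1$, $\kappa\in(0,1]$ and $\mu(h):=|h|^{-N-2s}$. Our kernels are measurable functions $K$ such that
\begin{equation}\label{eq:K}
\begin{aligned}
(i)\ & K(x,y)=K(y,x) &&\text{for all $x\ne y\in\R^N$,}\\
(ii)\ & |K(x,y)|\leq \kappa^{-1}\mu(x-y) &&\text{for all $x\neq y\in\R^N$,}\\
(iii)\ & K(x,y)\geq\kappa\,\mu(x-y) &&\text{for all $x\neq y\in B_2$.}
\end{aligned}
\end{equation}
The tail space $L_s(\R^N)$ has the norm $\int_{\R^N}|u(y)|(1+|y|)^{-N-2s}dy$. For $u\in H^s(B_2)\cap L_s(\R^N)$, the distribution $\cL_Ku$ acts on $\psi\in C^\infty_c(B_2)$ by
$$
\cE_K(u,\psi):=\frac12\int_{\R^{2N}}(u(x)-u(y))(\psi(x)-\psi(y))K(x,y)\,dxdy ,
$$
and equations are understood in the sense of distributions. We write $K_h(x):=K(x,x+h)$ and $C^{m+\alpha}:=C^{m,\alpha}$.

\begin{definition}\label{def:H}
For a noninteger $\nu>0$, let $\scrH^s(\kappa,\nu)$ be the set of kernels which satisfy \eqref{eq:K} and
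\begin{equation}\label{eq:Kreg}
\|K_h\|_{C^\nu(B_2)}\leq\kappa^{-1}\mu(h)\qquad\text{for $0<|h|<2$.}
\end{equation}
\end{definition}

Conditions of this form appear in \cite{KNS,FR}. The classes $\scrK^s(\kappa,\nu,Q_2)$ and $\ti\scrK^s_\tau(\kappa,\nu,Q_2)$ of \cite{Fall} require, among other things, that $\cA_K(x,\varrho,\theta):=\varrho^{N+2s}K(x,x+\varrho\theta)$ have $C^\nu$ norm at most $1/\kappa$ in $(x,\varrho)\in Q_2:=B_2\times[0,2)$, for each $\theta\in S^{N-1}$. Since $K_h=\mu(h)\cA_K(\cdot,|h|,h/|h|)$, both are contained in $\scrH^s(\kappa,\nu)$.

\begin{theorem}\label{th:main}
Let $\alpha\in(0,1)$, $K\in\scrH^s(\kappa,\alpha)$ and $\frac N{2s}<p\leq\infty$. Suppose that $V,f\in L^p(B_2)$ and that $u\in H^s(B_2)\cap L_s(\R^N)$ solves
\begin{equation}\label{eq:main}
\cL_Ku+Vu=f\qquad\text{in $B_2$.}
\end{equation}
Put $M:=\|u\|_{L^2(B_2)}+\|u\|_{L_s(\R^N)}+\|f\|_{L^p(B_2)}$.
\begin{itemize}
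\item[$(i)$] If $2s\leq1$ and $(s,p)\neq(\frac12,\infty)$, then
$$
\|u\|_{C^{0,2s-\frac Np}(B_1)}\leq CM.
$$
\item[$(ii)$] If $2s-1>\frac Np$, then
$$
\|u\|_{C^{1,\min(2s-\frac Np-1,\alpha)}(B_1)}\leq CM.
$$
\end{itemize}
The constant $C$ depends only on $s,N,\kappa,\alpha,p$ and $\|V\|_{L^p(B_2)}$.
\end{theorem}

This contains Fall's main theorem \cite[Theorem 1.3]{Fall} and its anisotropic version \cite[Theorem 1.9]{Fall}. His restriction $\alpha<2s-1$ in $(ii)$ is not needed. For $(s,p)=(\frac12,\infty)$ a Lipschitz bound fails already for the half-Laplacian (cut off $x\log|x|$ on $\R$), and Theorem \ref{th:besov} gives a bound in the Zygmund class instead. We make no claim on the behavior of $C$ as $s\to1$, which is the subject of a remark in \cite{Fall}.

The proof in \cite{Fall} uses two successive blow-up arguments, a Liouville theorem and the H\"older theory of \cite{Fall2}. Fern\'andez-Real and Ros-Oton \cite{FR,FRbook} allow far more singular kernels. They prove a priori estimates for solutions which already belong to the H\"older space in question, and they too rely on the theory of translation invariant operators. Kuusi, Nowak and Sire \cite{KNS} obtain, by iterated affine approximation, all exponents strictly below the one in $(ii)$; see also \cite{FMSY}. All these proofs compare $\cL_K$ with an operator with frozen coefficients, whose regularity theory has to be established first. Ours makes no such comparison.

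Higher regularity follows by the same method.

\begin{theorem}\label{th:Schauder}
Let $m\geq0$ be an integer, $\alpha\in(0,1)$ with $2s+\alpha\notin\N$, $\nu:=m+\alpha$ and $K\in\scrH^s(\kappa,\nu)$. If $2s\geq1$, assume for some $0<\e<\min(\alpha,1-\alpha)$ and both choices of sign that
\begin{equation}\label{eq:odd}
\|K_h-K_{-h}\|_{C^{\nu\pm\e}(B_2)}\leq\kappa^{-1}|h|^{-N-1\mp\e}\qquad\text{for $0<|h|<2$.}
\end{equation}
Suppose also that one of the following holds:
\begin{itemize}
\item[$(a)$] $X=C^\nu(\R^N)$, and \eqref{eq:Kreg} is valid for all $h\neq0$;
\item[$(b)$] $X=L^\infty(\R^N)$, and $\|K(\cdot,y)\|_{C^\nu(B_2\setminus B_d(y))}\leq C_d(1+|y|)^{-N-2s}$ for all $y\in\R^N$, $d>0$.
\end{itemize}
If $f\in C^\nu(B_2)$ and $u\in H^s(B_2)\cap X$ solves $\cL_Ku=f$ in $B_2$, then
$$
\|u\|_{C^{2s+\nu}(B_1)}\leq C\big(\|u\|_X+\|f\|_{C^\nu(B_2)}\big),
$$
where $C$ depends only on $s,N,\kappa,\nu,\e$ and, in case $(b)$, the constants $C_d$.
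\end{theorem}

This gives \cite[Theorems 1.4 and 1.10]{Fall}, provided the $C^\nu$ bound on $\cA_K$ is assumed there for all $\varrho\geq0$. Some hypothesis away from the diagonal is necessary. Both points are explained in Section \ref{s:proofs}.

Here is the idea. Let $v=\phi_r*u$ be the part of $u$ with frequencies of size $1/r$, and let $\ov K$ be $K$ mollified along the diagonal at scale $r$. We ignore cut-off functions and $V$ for the moment. Because $v$ has no low frequencies, testing with a monotone function of $v$ gives
$$
\|v\|_{L^q}\leq Cr^{2s}\|\cL_{\ov K}v\|_{L^q}\qquad\text{for $2\leq q\leq\infty$.}
$$
If $u$ has $t$ derivatives in $L^q$, with $t\le 1$ and $2s-1<t<2s$, then $\cL_{\ov K}v$ differs from $\phi_r*f$ by a commutator of size $r^{t+\alpha-2s}$. Thus $u$ has $t+\alpha$ derivatives, as far as $f$ permits. Since $s>2s-1$, the energy space is an admissible starting point, and finitely many repetitions prove the theorem. The endpoint is reached because $q=\infty$ is allowed.

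The ingredients have antecedents. The displayed inequality is a variable kernel version of the frequency localized Bernstein inequality and maximum principle for the fractional Laplacian \cite{CMZ,WZ,Li}. The idea of dominating a low frequency bump by a kernel with power decay is due to Li \cite{Li}, who applies it to the fractional heat semigroup. Littlewood--Paley proofs of Schauder estimates for nonlocal operators in nondivergence form are given in \cite{ZZ,LZ}. Our commutator is of the classical type found in \cite{Fr,CET}, and the frequency splitting in Section \ref{s:Schauder} is Bony's \cite{Bony}. Mengesha, Schikorra and Yeepo \cite{MSY} observed that a H\"older kernel produces an error of lower order, which can be bootstrapped. Iterations which trade differentiability for integrability in Besov spaces are used in \cite{BLS,Nowak}. What we add is the remark that the Bernstein inequality holds for every symmetric kernel comparable to $\mu$, up to $q=\infty$, and that applying it to $\ov K$ replaces the whole perturbation theory.

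Section \ref{s:prelim} lists the textbook facts that we quote and localizes the equation. The basic inequality is proved in Section \ref{s:apriori} and iterated in Section \ref{s:grad}. Section \ref{s:Schauder} is needed only for Theorem \ref{th:Schauder}. Section \ref{s:proofs} concludes both proofs.

\section{Notations and preliminary results}\label{s:prelim}

\subsection{Notations}
Integrals are over $\R^N$, $\|\cdot\|_q$ is the norm of $L^q(\R^N)$, and $q'$ is the conjugate exponent. We put
$$
\delta_hw:=w(\cdot+h)-w,\qquad \ell(h):=\min(1,|h|).
$$
The adjoint of $\delta_h$ is $\delta_{-h}$, and $\cE_K(w,\psi)=\frac12\iint K_h\,\delta_hw\,\delta_h\psi\,dxdh$. For $r>0$ we have
\begin{equation}\label{eq:diff}
\|\delta_{\pm h}w\|_q\leq2\ell(h/r)\big(\|w\|_q+r\|\nabla w\|_q\big)
\end{equation}
and, by scaling,
\begin{equation}\label{eq:int}
\int\ell(h/r)|h|^t\mu(h)\,dh=Cr^{t-2s}\qquad\text{if $2s-1<t<2s$.}
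\end{equation}

Fix a real even Schwartz function $\eta$ whose Fourier transform equals $1$ on $B_1$ and $0$ outside $B_2$, so that $\int\eta=1$. Let $\eta_r:=r^{-N}\eta(\cdot/r)$ and $\phi_r:=\eta_r-\eta_{2r}$. The spectrum (that is, the support of the Fourier transform) of $\phi_r$ lies in $\{\frac1{2r}\leq|\xi|\leq\frac2r\}$, and $\eta_{4r}*\phi_r=0$. Fix also $0\leq\omega\in C_c^\infty(B_1)$ with $\int\omega=1$, and let $\omega_r:=r^{-N}\omega(\cdot/r)$.

For $t\in\R$ and $q\in[1,\infty]$, the Besov space $\cB^t_q:=B^t_{q,\infty}(\R^N)$ is normed by
$$
\|w\|_{t,q}:=\|\eta*w\|_q+\sup_{0<r\leq1}r^{-t}\|\phi_r*w\|_q .
$$
We use the following standard facts, see \cite[Chapter 2]{BCD} and \cite[Chapter 2]{Triebel}.
\begin{itemize}
\item[(B1)] For $0<t<1$, $\|w\|_{t,q}$ is equivalent to $\|w\|_q+\sup_{h\neq0}|h|^{-t}\|\delta_hw\|_q$. For noninteger $t>0$, $\cB^t_\infty=C^t(\R^N)$ with equivalent norms.
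\item[(B2)] $H^s(\R^N)\hookrightarrow\cB^s_2$, $C^{0,1}(\R^N)\hookrightarrow\cB^1_\infty$, and $\cB^t_q\hookrightarrow\cB^{t_1}_{q_1}$ if $q\leq q_1$ and $t_1-\frac N{q_1}\leq t-\frac Nq$.
\item[(B3)] $\|aw\|_{t,q}\leq C\|a\|_{C^k(\R^N)}\|w\|_{t,q}$ for every integer $k>|t|$.
\item[(B4)] $r\|\nabla\phi_r*w\|_q\leq C\|\phi_r*w\|_q\leq Cr^{\frac Nq-\frac N{q_0}}\|w\|_{q_0}$ for $1\leq q_0\leq q$.
\end{itemize}

\subsection{Preliminary results}
From now on $K,u,V,f,M$ are as in Theorem \ref{th:main} and
$$
N/p<\min(1,2s),
$$
which is true in both cases of that theorem. In particular $p>1$.

A \emph{cut-off} is a function $\chi\in C^\infty_c(B_2)$ whose support has diameter less than $2$. We say that $u$ is \emph{controlled} in a space $Y$ if $\|\chi u\|_Y\leq CM$ for every cut-off $\chi$. Constants may depend on $\chi$, on the exponents in use and on the quantities listed in the theorem being proved, but never on $r$ or $h$.

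Given a cut-off $\chi$, fix a cut-off $\zeta$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $\supp\chi$, and set
$$
U:=\chi u,\qquad w:=\zeta u,\qquad J(x,y):=\mu(x-y)+\zeta(x)\zeta(y)\big(K(x,y)-\mu(x-y)\big).
$$
(A similar kernel is used in \cite[Lemma 6.1]{Fall}.) Then $U=\chi w$ and $U,w\in H^s(\R^N)$. By \eqref{eq:K},
\begin{equation}\label{eq:J}
J(x,y)=J(y,x),\qquad\kappa\mu(h)\leq J_h\leq\kappa^{-1}\mu(h)\quad\text{on $\R^N$.}
\end{equation}
Since $\zeta\,\zeta(\cdot+h)=0$ for $|h|\geq2$, \eqref{eq:Kreg} gives
\begin{equation}\label{eq:Jreg}
\|J_h\|_{C^\alpha(\R^N)}\leq C\mu(h)\qquad\text{for all $h\neq0$.}
\end{equation}
The next lemma records the localized equation and the usual Caccioppoli inequality.

\begin{lemma}\label{lem:loc}
There is a function $T$ with $|T|\leq C(|U|+M|\chi|)$ such that
\begin{equation}\label{eq:loc}
\cE_J(w,\chi\psi)=\int(\chi f-VU+T)\psi\,dx\qquad\text{for all $\psi\in H^s(\R^N)$.}
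\end{equation}
Moreover $\|U\|_{H^s(\R^N)}+\|U\|_{2p'}\leq CM$.
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{eq:D}
D(x,y):=(w(x)-w(y))J(x,y)-(u(x)-u(y))K(x,y)
\end{equation}
is antisymmetric and vanishes where $\zeta(x)=\zeta(y)=1$. Hence, for $x\in\supp\chi$, we have $|D(x,y)|\leq C(|u(x)|+|u(y)|)(1+|y|)^{-N-2s}$, and $T(x):=\chi(x)\int D(x,y)\,dy$ obeys the stated bound. For $\psi\in C_c^\infty(\R^N)$, antisymmetry gives $\cE_J(w,\chi\psi)-\cE_K(u,\chi\psi)=\int T\psi$, and \eqref{eq:loc} follows from \eqref{eq:main}. Since $\frac N2-\frac N{2p'}=\frac N{2p}<s$, the Sobolev inequality gives, for every $\sigma>0$,
\begin{equation}\label{eq:Sob}
\|\psi\|_{2p'}^2\leq\sigma\,\cE_J(\psi,\psi)+C_\sigma\|\psi\|_2^2\qquad\text{for all $\psi\in H^s(\R^N)$.}
\end{equation}
In particular \eqref{eq:loc} extends to $H^s(\R^N)$ by density. We take $\psi=U$ and use the identity
$$
(U(x)-U(y))^2=(w(x)-w(y))\big((\chi U)(x)-(\chi U)(y)\big)+w(x)w(y)(\chi(x)-\chi(y))^2 .
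$$
As $\int(\chi(x)-\chi(y))^2\mu(x-y)\,dy\leq C$, H\"older's inequality yields
$$
\cE_J(U,U)\leq\cE_J(w,\chi U)+C\|w\|_2^2\leq CM^2+C\|U\|_{2p'}^2 .
$$
We conclude by \eqref{eq:Sob} with $\sigma$ small.
\end{proof}

\section{A priori estimates}\label{s:apriori}

The first lemma requires no regularity of the kernel.

\begin{lemma}\label{lem:coercive}
Let $\ov J$ be any kernel satisfying \eqref{eq:J}, let $q\in[2,\infty]$ and $G\in L^q(\R^N)$. If $v$ is a Schwartz function with $\eta_{4r}*v=0$ and $\cL_{\ov J}v=G$ in $\R^N$, then
$$
\|v\|_q\leq C(N,s,\kappa)\,r^{2s}\|G\|_q .
$$
\end{lemma}

\begin{proof}
Let $\Phi$ be nondecreasing and locally Lipschitz, with $\Phi(0)=0$. Then $\psi:=\Phi(v)$ lies in $H^1(\R^N)\cap L^1(\R^N)$, so it is an admissible test function by density. We have $\delta_hv\,\delta_h\psi\geq0$ and $|\eta_{4r}(h)|\leq Cr^{2s}\mu(h)\leq Cr^{2s}\ov J_h$. Therefore
$$
\int v\psi=\int(v-\eta_{4r}*v)\psi=\frac12\iint\eta_{4r}(h)\,\delta_hv\,\delta_h\psi\,dxdh\leq Cr^{2s}\cE_{\ov J}(v,\psi)=Cr^{2s}\int G\psi .
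$$
For $q<\infty$, take $\psi=|v|^{q-2}v$ and apply H\"older's inequality. For $q=\infty$, take $\psi=(v-k)_+$ with $0<k<\sup v$. Since $v\psi\geq k\psi$, we get $k\leq Cr^{2s}\|G\|_\infty$. The same applies to $-v$.
\end{proof}

Next we estimate the commutator
$$
R_r(a,g):=\phi_r*(ag)-(\omega_r*a)(\phi_r*g).
$$

\begin{lemma}\label{lem:comm}
For $a\in C^\alpha(\R^N)$ and $g\in L^q(\R^N)$, $1\leq q\leq\infty$, we have
$$
\|\delta_{-h}R_r(a,g)\|_q\leq C\,\ell(h/r)\,r^\alpha\|a\|_{C^\alpha(\R^N)}\|g\|_q .
$$
\end{lemma}

\begin{proof}
In the formula
$$
R_r(a,g)(x)=\iint\phi_r(x-y)\,\omega_r(x-z)\,(a(y)-a(z))\,g(y)\,dydz
$$
the variable $x$ occurs only in the smooth factors, and $|y-z|\leq r+|x-y|$. Thus
$$
|R_r(a,g)|+r|\nabla R_r(a,g)|\leq Cr^\alpha\|a\|_{C^\alpha(\R^N)}\int r^{-N}\Big(1+\frac{|\cdot-y|}r\Big)^{-N-1}|g(y)|\,dy .
$$
Now use Young's inequality and \eqref{eq:diff}.
\end{proof}

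To apply the two lemmas to our equation, we set
$$
g_h:=\chi(\cdot+h)\,\delta_hw=\delta_hU-w\,\delta_h\chi,\qquad
F:=\chi f-VU+T-\frac12\int J_h\,\delta_h\chi\,\delta_hw\,dh .
$$
The last integral converges in $L^2$, since $\|\delta_hw\|_2\leq C\ell(h)^s\|w\|_{H^s}$ and $1+s>2s$.

\begin{proposition}\label{prop:key}
Let $q\in[2,\infty]$, $t>0$ and $w\in\cB^t_q$. Then, for all $r\in(0,1]$,
\begin{equation}\label{eq:key}
\|\phi_r*U\|_q\leq Cr^{2s}\Big(\|\phi_r*F\|_q+\int\|\delta_{-h}R_r(J_h,g_h)\|_q\,dh\Big)+Cr^{t+s}\|w\|_{t,q}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the right hand side is finite. Since $\delta_h(\chi\psi)=\chi(\cdot+h)\delta_h\psi+\psi\,\delta_h\chi$, equation \eqref{eq:loc} reads $\frac12\iint J_hg_h\,\delta_h\psi\,dxdh=\int F\psi$. Replacing $\psi$ by $\phi_r*\psi$, we get
\begin{equation}\label{eq:conv}
\frac12\iint\big(\phi_r*(J_hg_h)\big)\,\delta_h\psi\,dxdh=\int(\phi_r*F)\psi\qquad\text{for all $\psi\in C_c^\infty(\R^N)$.}
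\end{equation}
Let $v:=\phi_r*U$. It is a Schwartz function, because $U$ has compact support, and $\eta_{4r}*v=0$. The kernel $\ov J(x,y):=\int\omega_r(z)J(x-z,y-z)\,dz$ satisfies \eqref{eq:J}, and $\ov J_h=\omega_r*J_h$. By the definitions of $R_r$ and $g_h$,
$$
\phi_r*(J_hg_h)=\ov J_h\,\delta_hv+R_r(J_h,g_h)-S_h,\qquad S_h:=\ov J_h\cdot\big(\phi_r*(w\,\delta_h\chi)\big).
$$
We have $\|\ov J_h\|_\infty+r\|\nabla\ov J_h\|_\infty\leq C\mu(h)$, and $\|w\,\delta_h\chi\|_{t,q}\leq C|h|^s\|w\|_{t,q}$ by (B3). So \eqref{eq:diff}, (B4) and \eqref{eq:int} give
$$
\int\|\delta_{-h}S_h\|_q\,dh\leq Cr^t\|w\|_{t,q}\int\ell(h/r)|h|^s\mu(h)\,dh=Cr^{t-s}\|w\|_{t,q}.
$$
Hence \eqref{eq:conv} says that
$$
\cL_{\ov J}v=\phi_r*F-\frac12\int\delta_{-h}\big(R_r(J_h,g_h)-S_h\big)\,dh\qquad\text{in $\R^N$,}
$$
with right hand side in $L^q$, and Lemma \ref{lem:coercive} yields \eqref{eq:key}.
\end{proof}

\section{Gradient estimates}\label{s:grad}

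Inequality \eqref{eq:key} improves the regularity of $u$ by a fixed amount.

\begin{proposition}\label{prop:gain}
Let $q\in[2,\infty]$ and $(2s-1)_+<t<\min(2s,1)$. If $u$ is controlled in $\cB^t_q$, then it is controlled in $\cB^\tau_q$, where
$$
\tau:=\min(t+\alpha,\ t+s,\ 2s-N/p).
$$
The same conclusion holds with $t=1$ and $q=\infty$ if $2s>1$ and $u$ is controlled in $C^{0,1}(\R^N)$.
\end{proposition}

\begin{proof}
The hypothesis, applied to the cut-off $\zeta$, gives in either case
$$
\|w\|_q+\|w\|_{t,q}\leq CM,\qquad\|g_h\|_q+\|\delta_hw\|_q\leq CM\ell(h)^t .
$$
By Lemma \ref{lem:comm}, \eqref{eq:Jreg} and \eqref{eq:int},
$$
\int\|\delta_{-h}R_r(J_h,g_h)\|_q\,dh\leq CMr^\alpha\int\ell(h/r)|h|^t\mu(h)\,dh=CMr^{t+\alpha-2s}.
$$
The last two terms of $F$ have $L^q$ norm at most $CM$, because $\ell^{1+t}\mu$ is integrable. For the first two, let $\frac1{q_0}:=\min(1,\frac1p+\frac1q)$. Then $\|\chi f-VU\|_{q_0}\leq CM$ by H\"older's inequality; when $q_0=1$ we use here the bound $\|U\|_{p'}\leq C\|U\|_{2p'}\leq CM$ of Lemma \ref{lem:loc}. Thus (B4) gives $\|\phi_r*F\|_q\leq CMr^{-N/p}$ for $r\leq1$. Now \eqref{eq:key} shows that $\|\phi_r*U\|_q\leq CMr^\tau$. Finally, $\|\eta*U\|_q\leq C\|U\|_2\le CM$.
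\end{proof}

\begin{theorem}\label{th:besov}
The solution $u$ is controlled in $\cB^\gamma_\infty$, where $\gamma:=\min(2s-N/p,\,1+\alpha)$.
\end{theorem}

\begin{proof}
We first raise the integrability. Since $N/p<\min(1,2s)$, we can fix $t_0$ with
$$
(2s-1)_+<t_0<\min(s,\,2s-N/p).
$$
Let $\sigma:=\min(\alpha,s,2s-N/p-t_0)>0$. By Lemma \ref{lem:loc} and (B2), $u$ is controlled in $\cB^{t_0}_2$. If it is controlled in $\cB^{t_0}_q$, then Proposition \ref{prop:gain} and (B2) show that it is controlled in
$$
\cB^{t_0+\sigma}_q\hookrightarrow\cB^{t_0}_{q_1},\qquad\frac1{q_1}=\Big(\frac1q-\frac\sigma N\Big)_+ .
$$
After finitely many steps we reach $\cB^{t_0}_\infty$.

We now keep $q=\infty$. As long as $t_0\le t<\min(\gamma,1)$, Proposition \ref{prop:gain} raises $t$ either by $\min(\alpha,s)$ or to $2s-N/p$. Hence $u$ is controlled in $\cB^t_\infty$ for each $t<\min(\gamma,1)$. Apply the proposition again, with $t$ close to $\min(\gamma,1)$. If $\gamma\leq1$, then $\tau=\gamma$ and we are done. If $\gamma>1$, then $\tau>1$, so $u$ is controlled in $C^{0,1}(\R^N)$ by (B1). A last application, with $t=1$, gives $\tau=\gamma$, since $1+s>2s$.
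\end{proof}

\section{Schauder estimates}\label{s:Schauder}

In this section the hypotheses are those of Theorem \ref{th:Schauder}. The previous results apply with $V=0$ and $p=\infty$, and they remain true with $M:=\|u\|_X+\|f\|_{C^\nu(B_2)}$, which dominates a multiple of the former $M$. The bound \eqref{eq:Jreg} now holds with $\nu$ in place of $\alpha$. We abbreviate $|\cdot|_t:=\|\cdot\|_{t,\infty}$ and use three more standard facts \cite{BCD,Triebel}.
\begin{itemize}
\item[(B5)] For $t>0$, $\cB^t_\infty$ is an algebra and $\|g-\eta_r*g\|_\infty\leq Cr^t|g|_t$.
\item[(B6)] For real $t_1<t$, $\|\eta_r*g\|_\infty\leq C(1+r^{t_1})|g|_t$.
\item[(B7)] For real $t$ and $0\leq\sigma\leq1$, $|\delta_hg|_{t-\sigma}\leq C\ell(h)^\sigma|g|_t$.
\end{itemize}

\begin{proposition}\label{prop:gain2}
If $t>s$ and $u$ is controlled in $\cB^t_\infty$, then it is controlled in $\cB^\tau_\infty$, where
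$$
\tau:=\min(t+\alpha/2,\ t+s,\ 2s+\nu).
$$
\end{proposition}

\begin{proof}
It suffices to bound the two terms in parentheses in \eqref{eq:key}, with $q=\infty$, by $CMr^{\tau-2s}$. By (B7) and (B3), for $0\leq\sigma\leq1$,
\begin{equation}\label{eq:g}
|\delta_hw|_{t-\sigma}+|g_h|_{t-\sigma}\leq CM\ell(h)^\sigma,\qquad|\delta_{-h}g_h|_{t-2\sigma}\leq CM\ell(h)^{2\sigma}.
\end{equation}

\noindent\textbf{Step 1: the term $F$.} For $x\in\supp\chi$, writing $K=K(x,y)$ and $\mu=\mu(x-y)$, we find from \eqref{eq:D} that
$$
D(x,y)=(1-\zeta(y))\Big\{u(x)(\mu-K)+u(y)\big((1+\zeta(y))K-\zeta(y)\mu\big)\Big\}.
$$
Accordingly $T=wT_1+T_2$. The factor $\chi(x)(1-\zeta(y))$ vanishes when $|x-y|$ is small. Taking $C^\nu$ norms in $x$ under the integral sign, directly in case $(b)$ and after the substitution $y=x+h$ in case $(a)$, we get $|T_1|_\nu\leq C$ and $|T_2|_\nu\leq CM$. By (B5) and \eqref{eq:g} with $\sigma=s$,
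$$
|J_h\,\delta_h\chi\,\delta_hw|_{\min(\nu,t-s)}\leq CM\ell(h)^{1+s}\mu(h),
$$
which is integrable. So $|F|_{\min(\nu,t-s)}\leq CM$, and $\|\phi_r*F\|_\infty\leq CMr^{\tau-2s}$.

\smallskip
\noindent\textbf{Step 2: high frequencies of $g_h$.} Let $g_h^\flat:=\eta_{8r}*g_h$. By (B5) and \eqref{eq:g}, we have $\|g_h-g_h^\flat\|_\infty\leq CMr^{t-s}|h|^s$. Lemma \ref{lem:comm} and \eqref{eq:int} then give
$$
\int\|\delta_{-h}R_r(J_h,g_h-g_h^\flat)\|_\infty\,dh\leq CMr^{t+\alpha-2s}.
$$

\noindent\textbf{Step 3: low frequencies of $g_h$.} Let $\ti J_h:=(\eta_{r/4}-\eta_{16r})*J_h$. By (B5), $\|\ti J_h\|_\infty\leq Cr^\nu\mu(h)$. The spectrum of $g_h^\flat$ lies in $\{|\xi|\leq\frac1{4r}\}$, and that of $J_h-\ti J_h$ avoids $\{\frac1{8r}<|\xi|<\frac4r\}$. Thus convolution with $\phi_r$ annihilates $g_h^\flat$ and $(J_h-\ti J_h)g_h^\flat$, so that $R_r(J_h,g_h^\flat)=\phi_r*(\ti J_hg_h^\flat)$. The symmetry of $J$ means that $J_h(\cdot-h)=J_{-h}$. Hence
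\begin{equation}\label{eq:low}
\|\delta_{-h}R_r(J_h,g_h^\flat)\|_\infty\leq Cr^\nu\mu(h)\|\delta_{-h}g_h^\flat\|_\infty+C\|\ti J_h-\ti J_{-h}\|_\infty\|g_h^\flat\|_\infty .
\end{equation}
Fix $\lambda$ with $2s<\lambda<\min(2,2s+\frac\alpha2)$, and put $P:=M(1+r^{t-2s-\alpha/2})$. By (B6) and \eqref{eq:g},
$$
\|\delta_{-h}g_h^\flat\|_\infty\leq CP\ell(h)^\lambda,\qquad\|g_h^\flat\|_\infty\leq CP\ell(h)^{\min(\lambda,1)}.
$$
We claim that
\begin{equation}\label{eq:claim}
\int\|\ti J_h-\ti J_{-h}\|_\infty\,\ell(h)^{\min(\lambda,1)}\,dh\leq Cr^\nu .
\end{equation}
For $2s<1$ this follows from $\|\ti J_{\pm h}\|_\infty\leq Cr^\nu\mu(h)$. For $2s\geq1$ we have $\min(\lambda,1)=1$, and
$$
J_h-J_{-h}=\zeta\,\zeta(\cdot+h)(K_h-K_{-h})+\zeta\,\big(\zeta(\cdot+h)-\zeta(\cdot-h)\big)(K_{-h}-\mu(h)).
$$
This vanishes for $|h|\geq2$. For $|h|<2$, (B5), \eqref{eq:odd} and \eqref{eq:Kreg} give
$$
\|\ti J_h-\ti J_{-h}\|_\infty\leq Cr^\nu\Big(\min\Big(\frac r{|h|},\frac{|h|}r\Big)^\e|h|^{-N-1}+|h|\mu(h)\Big),
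$$
which proves \eqref{eq:claim}. Since $\ell^\lambda\mu$ is integrable, the integral of \eqref{eq:low} over $h$ is at most $CPr^\nu$. As $\nu\geq\alpha$, this is at most $CMr^{\tau-2s}$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
The exponent $\gamma$ of Theorem \ref{th:besov} equals $2s-\frac Np\in(0,1)$ in case $(i)$, and $1+\min(2s-\frac Np-1,\alpha)\in(1,2)$ in case $(ii)$. By (B1), $\|\chi u\|_{C^\gamma(\R^N)}\leq CM$ for every cut-off $\chi$. We add these bounds over a fixed finite family of cut-offs whose sum is $1$ on $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Schauder}]
By Theorem \ref{th:besov} with $p=\infty$, $u$ is controlled in $\cB^t_\infty$ for $t=\min(2s,1+\alpha)>s$. After finitely many applications of Proposition \ref{prop:gain2}, it is controlled in $\cB^{2s+\nu}_\infty=C^{2s+\nu}(\R^N)$. We conclude with the same partition of unity.
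\end{proof}

It remains to compare Theorem \ref{th:Schauder} with \cite[Theorems 1.4 and 1.10]{Fall}. Let $\cA_o$ be the odd part of $\cA_K$ in $\theta$, so that $K_h-K_{-h}=2\mu(h)\cA_o(\cdot,|h|,h/|h|)$, and let $\nu$ be the H\"older exponent of $f$ in the statement considered. When $2s\geq1$, those theorems provide a number $b\in(\nu,\nu+1)$ with $b\geq\nu+2s-1$ such that, uniformly in $\theta$, one of the following holds:
\begin{itemize}
\item $\cA_o$ is bounded in $C^b(Q_2)$ and vanishes at $\varrho=0$;
\item the $x$-derivatives of $\cA_o$ of order at most $m$ are $O(\varrho^{b-m})$, and their increments between $x$ and $x'$ are $O(\min(\varrho,|x-x'|)^{b-m})$.
\end{itemize}
In both cases, interpolation gives, for small $\e>0$ and $\varrho<2$,
$$
\|\cA_o(\cdot,\varrho,\theta)\|_{C^{\nu\pm\e}(B_2)}\leq C\varrho^{\,b-\nu\mp\e}\leq C\varrho^{2s-1\mp\e}.
$$
This is \eqref{eq:odd}, after decreasing $\kappa$. If the $C^\nu$ bound on $\cA_K$ holds for all $\varrho\geq0$, we are in case $(a)$. If it also includes the variable $\theta$, we are in case $(b)$.

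\begin{remark}\label{rem:tail}\rm
The Schauder theorems of \cite{Fall} are stated with regularity of $\cA_K$ only for $\varrho<2$, while their proof uses it for all $\varrho$ through \cite[Lemma 2.3]{Fall}. A hypothesis of this kind cannot be omitted. Take $\max(2s,\alpha)<t<2s+\alpha$ and $u_0\in C^t_c(B_1)\setminus C^{2s+\alpha}(B_1)$. Take also $c\in C^\infty_c(B_1(10e_1))$ with $\int c=0$ and $\int c^2=1$, and set
$$
u:=u_0+c,\qquad a:=1_{B_2}\cL_\mu u\in L^\infty(\R^N),\qquad K(x,y):=\mu(x-y)+a(x)c(y)+c(x)a(y),
$$
where $\cL_\mu$ has the kernel $\mu(x-y)$. Then $K$ satisfies \eqref{eq:K} for some $\kappa$, and $\cA_K\equiv1$ on $Q_2\times S^{N-1}$. In $B_2$ we have $\cL_Ku=\cL_\mu u-a=0$, yet $u\notin C^{2s+\alpha}(B_1)$. Theorem \ref{th:main} is not affected, since it uses only the size of the tail.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

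\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{BLS} L. Brasco, E. Lindgren and A. Schikorra, \emph{Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case}, Adv. Math. 338 (2018), 782--846.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, \emph{A new Bernstein's inequality and the 2D dissipative quasi-geostrophic equation}, Comm. Math. Phys. 271 (2007), 821--838.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{Fall2} M. M. Fall, \emph{Regularity estimates for nonlocal Schr\"odinger equations}, arXiv:1711.02206.

\bibitem{Fall} M. M. Fall, \emph{Regularity results for nonlocal equations and applications}, Calc. Var. Partial Differential Equations 59 (2020). Statements are quoted from arXiv:1806.09139.

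\bibitem{FMSY} M. M. Fall, T. Mengesha, A. Schikorra and S. Yeepo, \emph{Calder\'on--Zygmund theory for non-convolution type nonlocal equations with continuous coefficient}, arXiv:2109.04879.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Schauder and Cordes--Nirenberg estimates for nonlocal elliptic equations with singular kernels}, arXiv:2308.11383.

\bibitem{FRbook} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-differential elliptic equations}, Birkh\"auser, 2024; arXiv:2411.12455.

\bibitem{Fr} K. O. Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. 55 (1944), 132--151.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{KNS} T. Kuusi, S. Nowak and Y. Sire, \emph{Gradient regularity and first-order potential estimates for a class of nonlocal equations}, arXiv:2212.01950.

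\bibitem{Li} D. Li, \emph{On a frequency localized Bernstein inequality and some generalized Poincar\'e-type inequalities}, arXiv:1212.0183.

\bibitem{LZ} C. Ling and G. Zhao, \emph{Nonlocal elliptic equation in H\"older space and the martingale problem}, arXiv:1907.00588.

\bibitem{MSY} T. Mengesha, A. Schikorra and S. Yeepo, \emph{Calder\'on--Zygmund type estimates for nonlocal PDE with H\"older continuous kernel}, arXiv:2001.11944.

\bibitem{Nowak} S. Nowak, \emph{Higher H\"older regularity for nonlocal equations with irregular kernel}, arXiv:2006.15906.

\bibitem{Triebel} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem{WZ} H. Wang and Z. Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys. 301 (2011), 105--129.

\bibitem{ZZ} X. Zhang and G. Zhao, \emph{Dirichlet problem for supercritical nonlocal operators}, arXiv:1809.05712.

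\end{thebibliography}

\end{document}
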